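# Expansion and statistical laws for $p$-adic rational maps without subhyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Liao, Nie and Wang proved that subhyperbolic $p$-adic rational maps expand a singular metric, and deduced statistical laws when the Julia set is compact. We extend both results. We characterize the rational maps that expand a metric with a summable family of poles. They include all semi-hyperbolic maps, and all Collet–Eckmann maps whose recurrent Julia critical points are tame. We prove the statistical laws for every rational map with nonempty compact Julia set. Finally, for every rational map over a finite extension $L$ of $\mathbb Q_p$, we show that a hyperbolic Hölder potential on the $L$-points of the Julia set has finitely many ergodic equilibrium states. Each is exponentially mixing up to a period and satisfies the usual limit theorems.

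## 1. Introduction

Let $f\in\mathbb C_p(z)$ have degree $d\ge2$ and Julia set $J\subset\mathbb P^1(\mathbb C_p)$. We normalize $|p|=1/p$. We write $\sigma$ for the chordal metric and $f^\#$ for the norm of the derivative in this metric. A *disc* is a set $D(x,r)=\{z:\sigma(z,x)<r\}$ with $0<r<1$. If $f$ is defined over a finite extension $L$ of $\mathbb Q_p$, then $J_L=J\cap\mathbb P^1(L)$ is compact and forward invariant.

A critical point $c$ is *tame* if $p\nmid\deg_cf$, and *wild* otherwise. It is *recurrent* if it belongs to $\Omega(c)=\overline{\{f^n(c):n\ge1\}}$. The map is *subhyperbolic* if all critical points in $J$ are preperiodic, and *semi-hyperbolic* if none of them is recurrent.

### Known results

Benedetto [B2] characterized expansion for maps with no critical point in $J$. For $f$ defined over a finite extension $K$ of $\mathbb Q_p$, Fan, Liao, Nie and Wang [FLNW] proved two theorems.

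1. Suppose $\infty\notin J$. Then $f$ is subhyperbolic if and only if, for each finite $L/K$, it expands on $J_L$ a continuous density that is bounded below and has finitely many poles, of order less than $1$.
2. Suppose $f$ is subhyperbolic, $J$ is compact, and algebraic points are dense in $J$. Then the conclusions of Theorem B below hold.

The density hypothesis in the second theorem is now automatic, by the repelling density theorem of Fan, Nie and Wang [FNW]. Finite codings, zeta functions and transfer operators on $J_L$ are studied in [HNW, JW], again for subhyperbolic maps. For general maps, Favre and Rivera-Letelier [FR1, FR2] treat mixing, the central limit theorem and entropy for one particular measure, the canonical measure on the Berkovich line. I know of no earlier extension of either theorem of [FLNW] beyond subhyperbolic maps.

### New results

Let $X\subset J$ be nonempty and compact with $f(X)\subset X$. Let $\mathcal C$ be the set of critical points in $X$. A lower semicontinuous function $\rho$ from a neighbourhood of $X$ to $[1,\infty]$ is *admissible* if
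$$\rho(z)\le b_0+\sum_{j\ge1}b_j\,\sigma(z,a_j)^{-\beta}$$
for some $a_j\in X$, $0<\beta<1$ and $b_j\ge0$ with $\sum b_j<\infty$. Neighbourhoods are always taken in $\mathbb P^1(\mathbb C_p)$.

**Theorem A.** *The following are equivalent. Each asserts the existence of a neighbourhood $V$ of $X$ and a number $\lambda>1$ with the stated property.*

* **(a)** *For some $C$, every disc $D$ with $D,f(D),\dots,f^n(D)\subset V$ has radius at most $C\lambda^{-n}$.*
* **(b)** *Every cycle of period $n$ in $V$ has multiplier of absolute value at least $\lambda^n$.*
* **(c)** *There is an admissible $\rho$ with $\rho(f(z))f^\#(z)\ge\lambda\rho(z)$ for all noncritical $z\in V$.*

*When they hold, $\rho$ can be chosen so that, for some $\kappa,\beta\in(0,1)$,*
$$\rho(z)\le C\Big(1+\sum_{c\in\mathcal C}\sum_{k\ge1}\kappa^k\sigma(z,f^k(c))^{-\beta}\Big),\tag{1}$$
*and so that $\rho$ is continuous if all points of $\mathcal C$ are preperiodic. They also imply:*

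* **(d)** *There are $\eta,M>0$ such that, for each recurrent $c\in\mathcal C$ and each $r<\eta$, we have $\operatorname{diam}f^n(D(c,r))\ge\eta$ for some $n\le M\log(1/r)$.*

*If all recurrent points of $\mathcal C$ are tame, for example if $p>d$, then (d) is equivalent to (a)–(c).*

Call a critical point $c$ *Collet–Eckmann* if $\liminf_n\frac1n\log(f^n)^\#(f^k(c))>0$ for some $k$.

**Corollary.** *Let $f\in K(z)$ have no wild recurrent critical point in $J$. Then $f$ expands an admissible density near $J_L$ for every finite $L/K$ if and only if the recurrent critical points in $J$ satisfy (d). This holds if they are all Collet–Eckmann. In particular it holds for every semi-hyperbolic map.*

For subhyperbolic maps, (1) has finitely many poles. Multiplying $\rho$ by $\max(1,|z|)^{-2}$ then recovers the expansion theorem of [FLNW].

Put $S_ng=\sum_{j<n}g\circ f^j$. For continuous $\varphi:X\to\mathbb R$, the pressure $\Pr(\varphi)$ is the supremum of $h_\mu+\int\varphi\,d\mu$ over invariant probability measures on $X$. A measure attaining it is an *equilibrium state*.

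Let $g$ be real and $\bar g=g-\int g\,d\mu$. We say that $g$ *satisfies the CLT and LIL* if the limit $\mathsf v(g)=\lim\frac1n\int(S_n\bar g)^2d\mu$ exists, $S_n\bar g/\sqrt n$ converges in law to $N(0,\mathsf v(g))$, and
$$\limsup_n\frac{S_n\bar g}{\sqrt{n\log\log n}}=\sqrt{2\mathsf v(g)}\quad\text{almost everywhere.}$$

Suppose $J$ is compact. A metric on $J$ inducing its topology is *exponentially contracting* if (a) holds for $X=J$, with the radius of $D$ replaced by the diameter of $D\cap J$ in that metric. The metrics so named in [FLNW] have this property. So does the chordal metric when (a) holds.

**Theorem B.** *Let $f\in\mathbb C_p(z)$ be any map whose Julia set is nonempty and compact. Then $J$ carries an exponentially contracting metric. For any such metric, every Hölder function $\varphi$ has a unique equilibrium state $\mu=\mu_\varphi$. For every real $\alpha$-Hölder function $g$:*

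1. *$g$ satisfies the CLT and LIL.*
2. *For all $v\in L^1(\mu)$, $\ |\int g\cdot v\circ f^n\,d\mu-\int g\,d\mu\int v\,d\mu|\le C\tau^n\|g\|_\alpha\|v\|_{L^1}$, where $C$ and $\tau<1$ do not depend on $g,v$.*
3. *$S_ng/n$ satisfies the large deviation principle, with rate function the Legendre transform of $t\mapsto\Pr(\varphi+tg)-\Pr(\varphi)$.*
4. *Each of the conditions $\mathsf v(g)=0$ and $\mu_{\varphi+g}=\mu_\varphi$ is equivalent to $g=u\circ f-u+\mathrm{const}$ for some $u\in C(J)$.*

The last theorem has no dynamical hypothesis on $f$. The set $J$ may be noncompact, and wild recurrent critical points, which do occur [RL], are allowed. Call $\varphi$ *hyperbolic* if $\sup\frac1nS_n\varphi<\Pr(\varphi)$ for some $n$.

**Theorem C.** *Let $L/\mathbb Q_p$ be finite, let $f\in L(z)$, and suppose $X=J_L$ is nonempty. Let $\varphi:X\to\mathbb R$ be hyperbolic and Hölder for the chordal metric. Then the set of ergodic equilibrium states of $\varphi$ is finite and nonempty. Each of them, $\mu$, has the following properties.*

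1. *There are $q\ge1$ and an $f^q$-invariant probability measure $\mu_0$ with $\mu=\frac1q\sum_{i<q}f^i_*\mu_0$. For each $\alpha\in(0,1]$ there are $C$ and $\tau<1$ such that, for $\alpha$-Hölder $g$ and bounded measurable $v$,*
$$\Big|\int g\cdot v\circ f^{qn}\,d\mu_0-\int g\,d\mu_0\int v\,d\mu_0\Big|\le C\tau^n\|g\|_\alpha\|v\|_\infty.$$
2. *Every real Hölder function $g$ satisfies the CLT and LIL.*
3. *For such $g$ and every $\epsilon>0$, $\mu(|S_n\bar g|\ge\epsilon n)$ decays exponentially in $n$.*

In particular, if $f|_{J_L}$ has positive entropy, it has finitely many ergodic measures of maximal entropy, all with these properties.

Hyperbolicity of $\varphi$ says exactly that all its equilibrium states have positive entropy. One direction is clear. For the other, if hyperbolicity fails, a limit of empirical measures along orbits maximizing $S_n\varphi$ is an equilibrium state of entropy zero.

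I do not prove (d)$\Rightarrow$(a) in the presence of wild recurrent critical points. When $J$ is noncompact, the statistical results concern the sets $J_L$, not all of $J$.

### Sources of the methods

The equivalence of (a) and (b) is a $p$-adic counterpart of a theorem in [PRS]. Lemma 3 is the ultrametric form of a lemma in [DPU]. Lemma 5 adapts an idea from [B1], and the counting argument after it comes from [PR]. Theorem B follows the coding strategy of [DPTUZ, FLNW]. Theorem C uses ideas developed for interval maps [BK, Ke], Ledrappier's variational argument [Le], and Gordin's martingale method [G].

## 2. Discs, puzzles and recurrence

The letter $C$ denotes positive constants that may change from line to line. We write $z_j=f^j(z)$.

### Discs

Write $r(D)$ for the radius of a disc, which equals its diameter, and put $t(D)=-\log r(D)$. A disc is never covered by finitely many discs of smaller radius.

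Let $A>1$ be a Lipschitz constant for $f$. Call $D$ *small* if $r(D)<1/A$; its image is then a disc. A small disc is *ramified* if $f$ is not injective on it. A *chain* is a sequence of small discs $D_0,\dots,D_n$ with $f(D_j)=D_{j+1}$.

We use the following standard facts [B3, Chapter 3]. In isometric Möbius coordinates, $f^n:D_0\to D_n$ is a power series $\sum_{k\ge1}a_kz^k$. It maps $D(0,r)$ onto $D(0,\max_k|a_k|r^k)$. Its degree $m$ is the least $k$ attaining this maximum for $r=r(D_0)$. The preimage in $D_0$ of a subdisc of $D_n$ is a finite disjoint union of discs, its *components*. Each maps onto that subdisc, and their degrees sum to $m$.

In particular, the radius of the image is continuous in $r$, and for each disc $D'\subset D_0$,
$$\Big(\frac{r(D')}{r(D_0)}\Big)^m\le\frac{r(f^nD')}{r(D_n)}\le\frac{r(D')}{r(D_0)}.\tag{2}$$
Also
$$(f^n)^\#\le r(D_n)/r(D_0)\ \text{ on }D_0,\quad\text{with equality if }m=1.\tag{3}$$

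By (2), a disc all of whose iterates are small lies in the Fatou set. So does an open or closed ball of radius less than $1$ that some iterate maps into itself, since that iterate is $1$-Lipschitz on it.

Put $\Delta(z)=\sigma(z,\mathcal C)$. The distance to the empty set is taken to be $1$.

**Lemma 1.** *There are $\delta_0,\omega\in(0,1/A)$ such that, whenever $\sigma(z,X)\le\delta_0$:*

1. *$f^\#(z)\ge\omega\Delta(z)^{d-1}$.*
2. *If $z$ lies in a ramified disc $D$, then $\Delta(z)<r(D)/\omega$.*
3. *If $z$ lies in a ramified disc $D$, and $c\in\mathcal C$ is tame with $\sigma(z,c)\le\delta_0$, then $c\in D$.*

*Proof.* Near $x\in X$, in isometric coordinates, $f=a\,u^k$. Here $k=\deg_xf\le d$ and $u$ is an analytic isometry vanishing at $x$. If $k=1$, then $f$ is injective near $x$ and $f^\#$ is a positive constant there.

If $k\ge2$, then near $x$ we have $\Delta=|u|$ and $f^\#=|ka||u|^{k-1}$. The map $u\mapsto u^k$ is injective on $D(u_0,\omega_k|u_0|)$, where $\omega_k=\min\{|\zeta-1|:\zeta^k=1,\ \zeta\ne1\}$. If $p\nmid k$, then $\omega_k=1$. Now cover $X$ by finitely many such neighbourhoods. ∎

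### Puzzles

**Lemma 2.** *For each $\delta\in(0,\delta_0]$ there is a finite cover $\mathcal P_0$ of $X$ by disjoint discs of radius at most $\delta$, each meeting $X$, with the following property. For $P,P'\in\mathcal P_0$, if $f(P)$ meets $P'$, then $f(P)\supset P'$.*

*Proof.* Finitely many discs of radius $\delta$ meet $X$. List each of them with its successive images, stopping just before the first image of radius greater than $\delta$. Such an image exists because $X\subset J$. This gives a finite family $\mathcal F$ of discs meeting $X$, and the image of each member contains a member.

For $x\in X$ put
$$R(x)=\min_{F\in\mathcal F}\operatorname{diam}(F\cup\{x\})\in(0,\delta],\qquad P_0(x)=D(x,R(x)).$$
Since $R(y)\le\max(R(x),\sigma(x,y))$, we have $R(y)=R(x)$ whenever $\sigma(x,y)<R(x)$. So the discs $P_0(x)$ are equal or disjoint. By compactness they form a finite family $\mathcal P_0$.

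For $r$ slightly larger than $R(x)$, the disc $D(x,r)$ contains a member of $\mathcal F$. Hence so does its image, which therefore has radius at least $R(f(x))$. Letting $r\downarrow R(x)$ gives $f(P_0(x))\supset P_0(f(x))$. Thus $f(P)$ is never properly contained in a member of $\mathcal P_0$. Since intersecting discs are nested, the lemma follows. ∎

Let $U=\bigcup\mathcal P_0$ and $U_n=\bigcap_{j=0}^nf^{-j}(U)$, and let $r_0$ be the least radius in $\mathcal P_0$. By Lemma 2 and induction, $U_n$ is a finite disjoint union of discs, the *pieces of depth $n$*. Each piece of depth $n+1$ lies in a piece of depth $n$, and is mapped onto a piece of depth $n$. Every disc contained in $U_n$ lies in a single piece.

Write $P_n(z)$ for the piece of depth $n$ containing $z$. Its radius is at least $r_0A^{-n}$. Let $\mathcal Q_n$ be the set of pieces of depth $n$ that meet $X$. We also regard $\mathcal Q_n$ as a clopen partition of $X$.

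For $x\in X$, the radius of $P_n(x)$ decreases to $0$, since otherwise a disc about $x$ would have only small iterates. By Dini's theorem,
$$\max_{W\in\mathcal Q_n}r(W)\to0.\tag{4}$$

### Recurrence

**Lemma 3.** *There is $Q>0$ with the following property. Let $c\in\mathcal C$, let $z$ be any point, and put $s_j=-\log\sigma(z_j,c)$. Then the sum of $s_0,\dots,s_n$, with one largest term omitted, is at most $Qn$.*

*Proof.* Use Taylor expansion near $c$, and the Lipschitz bound elsewhere, to choose $Q$ with
$$\sigma(f(x),f(y))\le e^Q\sigma(x,y)\max(\sigma(x,c),\sigma(y,c))\quad\text{for all }x,y.$$
A critical point in $J$ is not periodic, so at most one $s_j$ is infinite. We claim that if $n\ge1$ and $s_k\le s_n$ for $0<k<n$, then
$$\min(s_0,s_n)+\sum_{0<k<n}s_k\le Qn.\tag{5}$$

Put $s=\min(s_0,s_n)$, $B=\{x:\sigma(x,c)\le e^{-s}\}$ and $t_k=-\log\operatorname{diam}f^k(B)$. Then $t_0=s$. Since $z_k\in f^k(B)$,
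$$t_{k+1}\ge t_k+\min(t_k,s_k)-Q.$$
Let $k$ be the first index in $(0,n)$ with $t_k<s_k$, or $k=n$ if there is none. Then $t_k\ge s+\sum_{0<i<k}s_i-Qk$.

We also have $t_k\le s$. This is clear if $s_k<s$, or if $s=0$, when $B$ is the whole line. In the remaining case $z_k\in B$, so $t_k>s$ would give $f^k(B)\subset B$, contradicting $c\in J$.

Therefore $s+\sum_{0<i<k}s_i\le Qk$. If $k<n$, add the inductive bound (5) for $z_k,\dots,z_n$. This proves the claim.

Now let $s_m$ be a largest term. By (5), $\sum_{k<m}s_k\le Qm$. If $s_{m'}$ is a largest term with $m<m'\le n$, then (5) gives $\sum_{m<k\le m'}s_k\le Q(m'-m)$. Repeat until reaching $n$. ∎

In particular, for $0<\epsilon<1$,
$$\#\{j<n:\Delta(z_j)\le\epsilon\}\le\#\mathcal C\,\Big(1+\frac{Qn}{\log(1/\epsilon)}\Big).\tag{6}$$

**Lemma 4.** *Consider chains $D_0,\dots,D_n$ contained in $U$.*

1. *There is $H\ge1$ such that $t(D_n)\le H(t(D_0)+n)$ for every such chain.*
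2. *Fix a sequence $\epsilon_k\to0$. If $r(D_j)\le\epsilon_{n-j}$ for all $j$, then the number of ramified $D_j$ is $o(n)$, uniformly in the chain.*

*Proof.* Put $t_j=t(D_j)$. By (3) and Lemma 1(1), for every $y\in D_j$,
$$t_{j+1}\le t_j+(d-1)\log(1/\Delta(y))+\log(1/\omega).$$
Fix $z\in D_0$ and take $y=z_j$. By Lemma 3, after omitting at most $\#\mathcal C$ indices, the added terms sum to at most $Cn$. At an omitted index, choose instead $y\in D_j$ with $\Delta(y)\ge r(D_j)/2$. This gives $t_{j+1}\le dt_j+C$. Part 1 follows.

For part 2, fix $\epsilon>0$. By Lemma 1(2), all but boundedly many ramified $D_j$ satisfy $\Delta(z_j)\le\epsilon$. Apply (6) and let $\epsilon\to0$. ∎

## 3. Proof of Theorem A

When a neighbourhood $V$ is given, we take it open and choose $\delta$ so that $U\subset V$.

### (a) implies (b) and (d)

Let $z$ belong to a cycle of period $n$ in $V$, with multiplier of absolute value $\Lambda$. For a fixed small $r$ and all $k$, the disc $D(z,r\max(1,\Lambda)^{-k})$ stays in $V$ for $kn$ steps. Letting $k\to\infty$ in (a) gives $\Lambda\ge\lambda^n$.

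For (d), choose $\eta<1$ so that $V$ contains the $\eta$-neighbourhood of $X$. If $D(c,r)$ and its first $n$ images have diameter less than $\eta$, then $r\le C\lambda^{-n}$. This gives (d).

### (b) implies (a)

Let $z\in U_n$ and $t_i=t(P_{n-i}(z_i))$. Suppose $z_i$ and $z_j$, with $i<j\le n$, lie in the same $P\in\mathcal P_0$. Then $f^{j-i}$ maps $W=P_{j-i}(z_i)\subset P$ onto $P$. Since $P$ meets $J$, we have $r(W)<r(P)$.

Take a coordinate centred in $W$. Subtracting the identity from $f^{j-i}$ changes neither its value at $0$ nor the radius of the image of $W$. So $f^{j-i}-\mathrm{id}$ maps $W$ onto $P\ni0$. Hence $f^{j-i}$ has a fixed point in $W$, and its orbit lies in $U$.

By (b), (3) and Lemma 4(1),
$$(j-i)\log\lambda\le t(W)\le t_i\le H(t_0+i).$$

Set $i_0=0$. While $i_k\le n$, let $i_{k+1}-1$ be the last time in $[0,n]$ at which the orbit visits $P_0(z_{i_k})$. With $H_1=2+H/\log\lambda$, the last display gives
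$$t_0+i_{k+1}+1\le H_1(t_0+i_k+1).$$
The sequence reaches $n+1$ in at most $\#\mathcal P_0$ steps. Hence $n\le H_1^{\#\mathcal P_0}(t_0+1)$. This is (a) for the neighbourhood $U$.

### (c) implies (a)

Every disc contains an isometric copy of some $p^m\mathbb Z_p$. Since $\beta<1$, the Haar integral of $\sigma(\cdot,a)^{-\beta}$ over this copy is bounded uniformly in $a$. To see this, replace $a$ by a nearest point of the copy. So $\rho$ is finite almost everywhere on the copy.

We may therefore choose, in each $P\in\mathcal P_0$, a point $w_P$ that lies on no critical orbit and has $\rho(w_P)<\infty$. Let $W$ be a piece of depth $n$ with $f^n(W)=P$. Choose $y\in W$ with $f^n(y)=w_P$. Then
$$\lambda^n\le\lambda^n\rho(y)\le\rho(w_P)(f^n)^\#(y)\le\rho(w_P)/r(W).$$
This is (a) for $U$.

### (a) implies (c) and (1)

For a chain in $U$, (a) gives $t(D_0)\ge n\log\lambda-C$. Lemma 4(1) then gives $t(D_n)\le H_2t(D_0)+C$ for some $H_2\ge1$. Average these two lower bounds for $t(D_0)$. With $\beta=1-1/(2H_2)$, we get
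$$r(D_n)/r(D_0)\ge C^{-1}\lambda^{n/2}r(D_n)^\beta.\tag{7}$$

Let $\Delta_n$ be the distance to $\bigcup_{k=1}^nf^k(\mathcal C)$. Take $y\in U_n$ and $w=f^n(y)$ with $\Delta_n(w)>0$. Pull back $D_n=D(w,r_0\Delta_n(w))\subset P_0(w)$ along the orbit of $y$, obtaining a chain $D_j\ni y_j$ in $U$.

For $j<n$, the disc $D_j$ misses $\mathcal C$, so $\Delta(y_j)\ge r(D_j)$. By Lemma 1(2), $D(y_j,\omega r(D_j))$ is unramified. Thus (2) and (3) give
$$f^\#(y_j)\ge\omega^{d-1}r(D_{j+1})/r(D_j).$$
The factor $\omega^{d-1}$ can be omitted when $D_j$ is unramified. By (a) and Lemma 4(2), it is needed only $o(n)$ times. Multiplying and using (7), we obtain
$$(f^n)^\#(y)\ge C^{-1}\lambda^{n/4}\Delta_n(f^n(y))^\beta\qquad(y\in U_n).\tag{8}$$

For $w\in U$ define
$$\rho_n(w)=\max\Big\{\frac{\lambda^{n/8}}{(f^n)^\#(y)}:y\in U_n,\ f^n(y)=w\Big\},\qquad\rho=\sup_{n\ge0}\rho_n,$$
with $\max\emptyset=0$. Each $\rho_n:U\to[0,\infty]$ is continuous, because $U_n$ is clopen and roots vary continuously. Also $\rho_0=1$. So $\rho$ is lower semicontinuous and at least $1$.

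By (8), $\rho_n\le C\kappa^n\Delta_n^{-\beta}$ with $\kappa=\lambda^{-1/8}$. This gives (1). For noncritical $z\in U_1$, the chain rule gives
$$\rho_{n+1}(f(z))f^\#(z)\ge\lambda^{1/8}\rho_n(z).$$
Hence (c) holds on $U_1$, with constant $\lambda^{1/8}$.

Finally, suppose $\bigcup_{k\ge1}f^k(\mathcal C)$ is finite. Off this set, $\rho_n\to0$ locally uniformly, so $\rho$ is finite and continuous. On this set $\rho=\infty$, and lower semicontinuity gives continuity.

### (d) implies (a)

Assume that all recurrent points of $\mathcal C$ are tame. The next lemma controls the nonrecurrent ones, which may be wild.

**Lemma 5.** *If $\delta$ is small enough, the following holds for every chain $D_0,\dots,D_n$ in $U$, every $z\in D_0$, and every nonrecurrent $c\in\mathcal C$. At most one index $j$ satisfies $\sigma(z_j,c)\le r(D_j)/\omega$.*

*Proof.* Choose $\eta_0\le\delta_0$ smaller than every nonzero distance $\sigma(c',\Omega(c''))$ with $c',c''\in\mathcal C$. Put $R_0=\omega^{-d}$ and $R_{k+1}=(R_k/\omega)^d$. Let $R=R_{\#\mathcal C}$, and take $\delta<\omega\eta_0/R$. By (2), for $1\le T\le R/\omega$,
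$$\sigma(z_j,x)\le T\,r(D_j)\ \Longrightarrow\ \sigma(z_{j+1},f(x))\le T^d\,r(D_{j+1}).\tag{9}$$

Suppose $\sigma(z_i,c)\le r(D_i)/\omega$. For $j>i$ we construct sets $E_j\subset\Omega(c)$, each of the form $\Omega(c'')$ with $c''\in\mathcal C$, such that
$$\sigma(z_j,E_j)\le R_k\,r(D_j),\quad\text{where }k=\#\big(\mathcal C\cap\Omega(c)\setminus E_j\big).$$
By (9) we can start with $E_{i+1}=\Omega(c)$. Given $E_j$, let $x\in E_j$ be nearest to $z_j$, and put $u=\sigma(z_j,x)$. There are three cases.

* If $x\in D_j$, then $f(x)\in D_{j+1}$. Take $E_{j+1}=E_j$.
* Suppose $x\notin D_j$ and $B=D(z_j,u)\supset D_j$ is unramified. Then $\sigma(z_{j+1},f(x))\le r(fB)=u\,r(D_{j+1})/r(D_j)$. Again take $E_{j+1}=E_j$.
* Suppose $x\notin D_j$ and $B$ is ramified. Some $c'\in\mathcal C$ has $\sigma(z_j,c')<u/\omega<\eta_0$. Then $\sigma(c',E_j)<\eta_0$, so $c'\in E_j$, and therefore $c'\notin B$. By Lemma 1(3), $c'$ is wild, hence nonrecurrent. Take $E_{j+1}=\Omega(c')\subset E_j\setminus\{c'\}$, and apply (9) to $c'$ with $T=R_k/\omega$.

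Thus $\sigma(z_j,\Omega(c))<\eta_0$ for all $j>i$. Since $\sigma(c,\Omega(c))>\eta_0$, we get $\sigma(z_j,c)>\eta_0>r(D_j)/\omega$. ∎

Take $\delta$ as in Lemma 5 and smaller than the constant $\eta$ of (d). By (4), choose $N\ge1$ so that all members of $\mathcal Q_N$ have radius at most $r_0/e$. Let $V$ be their union. Suppose $z_0,\dots,z_n\in V$, so that $z\in U_{n+N}$.

We count the pairs $0\le j<m\le n$ for which $P_{m-j}(z_j)$ is ramified. Assign to each such pair a point $c\in\mathcal C$ with $\sigma(z_j,c)<r(P_{m-j}(z_j))/\omega$. By Lemma 5, a nonrecurrent $c$ is assigned to at most one pair for each $m$.

If $c$ is recurrent, it is tame, so $c\in P_{m-j}(z_j)$ by Lemma 1(3). This piece and its first $m-j$ images have radius less than $\eta$. So (d) gives
$$m-j\le M\,t(P_{m-j}(z_j))\le M\log(1/\sigma(z_j,c)).$$
By Lemma 3, $c$ is assigned to at most $(MQ+1)n$ pairs.

There are therefore at most $bn$ pairs, where $b=\#\mathcal C\,(MQ+1)$. For at least $n/2$ values of $m\in[1,n]$, the degree of $f^m$ on $P_m(z)$ is then at most $d_*=d^{2b}$. For these $m$, (2) and the choice of $N$ give
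$$r(P_{m+N}(z))\le e^{-1/d_*}\,r(P_m(z)).$$
At least $n/(2N)$ of these values are congruent modulo $N$. Hence $r(P_{n+N}(z))\le e^{-n/(2Nd_*)}$. A disc as in (a) lies in such a piece. This completes the proof of Theorem A. ∎

*Proof of the Corollary.* All critical points lie in one finite extension of $K$, so the equivalence follows from Theorem A.

Let $c$ be Collet–Eckmann, with $k$ as in the definition. For small $r$, the disc $f^k(D(c,r))$ has radius at least $C^{-1}r^{d^k}$. By (3), as long as the images stay small, $f^{k+n}(D(c,r))$ has radius at least $C^{-1}\lambda^nr^{d^k}$ for some $\lambda>1$. This gives (d). ∎

## 4. Entropy

Here $X$ is again any nonempty compact forward invariant subset of $J$. For an invariant probability measure $\mu$ on $X$, let $\mu=\int\nu_x\,d\mu(x)$ be its disintegration over $f$. Thus $\nu_x$ is a probability measure on the finite set $f^{-1}(x)\cap X$.

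**Lemma 6.**

1. *$d_n:=\max_{W\in\mathcal Q_n}\deg(f^n|_W)=e^{o(n)}$.*
2. *$h_\mu=\lim\frac1nH_\mu(\mathcal Q_n)$, and $\mu\mapsto h_\mu$ is upper semicontinuous.*
3. *For continuous $\varphi$, $\ \sum_{W\in\mathcal Q_n}\max_{W\cap X}e^{S_n\varphi}\le e^{n\Pr(\varphi)+o(n)}$.*
4. *$h_\mu\le-\int\sum_y\nu_x(y)\log\nu_x(y)\,d\mu(x)$.*

*Proof.* Part 1 follows from (4) and Lemma 4(2).

By (4), (6) and Lemma 1(2), there are $\epsilon_k\to0$ such that an orbit segment of length $n$ in $X$ visits ramified members of $\mathcal Q_k$ at most $\#\mathcal C+\epsilon_kn$ times. In particular, their union has $\mu$-measure at most $\epsilon_k$.

For $m\ge k$, the piece $P_{m+1}(x)$ is a component of the preimage of $P_m(f(x))$ in $P_k(x)$. Given the latter two pieces, there is one possibility for it if $P_k(x)$ is unramified, and at most $d$ otherwise.

It follows that $\mathcal Q_{n+k}$ refines $\bigvee_{j=0}^nf^{-j}\mathcal Q_k$ and splits each atom into at most $d^{\#\mathcal C+\epsilon_kn}$ parts. Part 3 follows from (4), the open cover definition of pressure, and the variational principle [W, Chapter 9].

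We also get
$$h_\mu(f,\mathcal Q_k)\le\liminf\tfrac1nH_\mu(\mathcal Q_n)\le\limsup\tfrac1nH_\mu(\mathcal Q_n)\le h_\mu(f,\mathcal Q_k)+\epsilon_k\log d.$$
By (4), $h_\mu(f,\mathcal Q_k)\to h_\mu$. The display then gives the formula in part 2 and shows that this convergence is uniform in $\mu$. Each function $\mu\mapsto h_\mu(f,\mathcal Q_k)$ is upper semicontinuous because $\mathcal Q_k$ is clopen. This proves part 2.

Finally, for $n\ge k$,
$$H_\mu(\mathcal Q_{n+1})-H_\mu(\mathcal Q_n)=H_\mu(\mathcal Q_{n+1}\mid f^{-1}\mathcal Q_n)\le H_\mu(\mathcal Q_k\mid f^{-1}\mathcal Q_n)+\epsilon_k\log d.$$
As $n\to\infty$, the last conditional entropy tends to $\int H_{\nu_x}(\mathcal Q_k)\,d\mu(x)$. This is at most the right side of part 4. Use part 2 and let $k\to\infty$. ∎

## 5. Proof of Theorem B

Take $X=J$. Each $P\in\mathcal P_0$ contains a point of $J$, and all preimages of that point lie in $J\subset U$. So the pieces of depth $1$ mapping onto $P$ have total degree $d$. Hence $f^{-1}(U)\subset U$. Also every piece meets $J$.

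For distinct $x,y\in J$, let $n$ be the least depth at which they lie in different pieces, and give them distance $2^{-n}$. By (4), this is an exponentially contracting metric. Now fix any such metric, and choose $U$ inside the corresponding neighbourhood $V$.

**A coding.** For each piece $W$, list the components of $f^{-1}(W)$ as $\gamma_1(W),\dots,\gamma_d(W)$, repeating each according to its degree. By induction on depth, we can arrange that $\gamma_i(W)\subset\gamma_i(W')$ whenever $W\subset W'$ have consecutive depths. Indeed, inside each component of $f^{-1}(W')$, the degrees of the components of $f^{-1}(W)$ sum to the degree of that component.

Form a graph with vertex set $\mathcal P_0$. For each pair $(i,P)$, put an edge from the vertex containing $\gamma_i(P)$ to $P$. Let $(\Sigma,\mathsf s)$ be the one-sided edge shift of this graph.

A path $(i_1,P^1)\cdots(i_n,P^n)$ determines the piece $\gamma_{i_1}\cdots\gamma_{i_n}(P^n)$ of depth $n$. Extending the path gives a subpiece. Each piece $W$ of depth $n$ comes from exactly $\deg(f^n|_W)$ paths. Intersecting the nested pieces therefore defines a Hölder surjection $\pi:\Sigma\to J$ with $\pi\circ\mathsf s=f\circ\pi$.

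The shift is mixing. To see this, fix $P,P'\in\mathcal P_0$ and $k\ge1$. Hsia's Montel theorem [H] says that a family of rational maps omitting two fixed values on a disc is equicontinuous there. Since $P$ meets $J$, some $f^{kn}(P)$ with $n\ge1$ meets $P'$. As $f^{-1}(U)\subset U$, there is a path of length $kn$ from $P$ to $P'$. So the graph is irreducible, and taking $k$ to be its period shows that it is aperiodic.

**Equilibrium states.** Let $\nu$ be shift invariant and $\mu=\pi_*\nu$. The $\nu$-entropy of the partition into cylinders of length $n$ lies between $H_\mu(\mathcal Q_n)$ and $H_\mu(\mathcal Q_n)+\log d_n$. By Lemma 6, $h_\nu=h_\mu$.

Every invariant measure on $J$ has an invariant lift, because $\pi$ is a factor map of compact systems. Hence $\Pr(\varphi)=\Pr(\varphi\circ\pi)$. Moreover, $\nu$ is an equilibrium state for $\varphi\circ\pi$ exactly when $\pi_*\nu$ is one for $\varphi$.

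On a mixing shift of finite type, existence and uniqueness of the equilibrium state and statements 1–4 are classical for Hölder functions [Bo, PP, PU, Ki]. Existence, uniqueness and statements 1–3 pass to $J$ through $\pi$.

**Coboundaries.** By the preceding paragraphs, each of the two conditions in statement 4 is equivalent to
$$(g-a)\circ\pi=\tilde u\circ\mathsf s-\tilde u$$
for some constant $a$ and some $\tilde u\in C(\Sigma)$. It remains to show that such a $\tilde u$ descends to $J$.

Let $\widetilde{\mathcal M}$ be the operator that averages over the $d$ preimages under $\mathsf s$. Let $\mathcal M$ average over the $d$ preimages under $f$, counted with multiplicity. Then $\mathcal M$ preserves $C(J)$, and $\widetilde{\mathcal M}(v\circ\pi)=(\mathcal Mv)\circ\pi$ by construction. Therefore
$$\sum_{k=1}^n\big(\mathcal M^k(g-a)\big)\circ\pi=\tilde u-\widetilde{\mathcal M}^n\tilde u.$$
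By the Ruelle–Perron–Frobenius theorem, $\widetilde{\mathcal M}^n\tilde u$ converges uniformly to a constant. So $\tilde u=u\circ\pi$ for some $u\in C(J)$. ∎

## 6. Proof of Theorem C

Now $X=J_L$. The number of preimages of a point in $X$ need not be locally constant, and the coding above is not available. We use a transfer operator on a space that contains discontinuous functions.

Subtract a constant from $\varphi$ so that $\Pr(\varphi)=0$. Hyperbolicity gives $e^{S_n\varphi}\le Ce^{-\eta n}$ for some $\eta>0$. Ergodic equilibrium states exist by Lemma 6(2) and ergodic decomposition.

Fix a Hölder exponent $\alpha\le1$ for $\varphi$. Since $\alpha$ can be decreased, it suffices to treat $\alpha$-Hölder observables. Suprema and oscillations over a piece $W$ are taken over $W\cap X$.

### Step 1. Counting pieces

Let $\ell=[L:\mathbb Q_p]$ and $a=\eta/(2\ell)$. For $r\le R$, a ball of radius $R$ in $\mathbb P^1(L)$ contains at most $C(R/r)^\ell$ points at mutual distance at least $r$. We need three facts.

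**(i)** For all $m$ and $n$, at most $Ce^{\eta n/2}$ members of $\mathcal Q_m$ have radius greater than $e^{-an}$. This follows from the bound just stated.

**(ii)** At most $C(m+1)$ members of $\mathcal Q_m$ are ramified. Indeed, those with radius in $[r,2r)$ lie within $2r/\omega$ of $\mathcal C$, so their number is bounded. All radii lie in $[r_0A^{-m},1]$.

**(iii)** If $W\in\mathcal Q_m$ is unramified, then $f:W\cap X\to f(W)\cap X$ is a bijection. Indeed, $\operatorname{Gal}(\bar L/L)$ acts by isometries and preserves $W$. So it fixes the unique preimage in $W$ of a point of $f(W)\cap X$. That preimage is therefore $L$-rational, and it lies in $J$.

### Step 2. Quasi-compactness

For $W\in\mathcal Q_n$ put $w_n(W)=\max_We^{S_n\varphi}$. By hyperbolicity and Lemma 6(3),
$$w_n(W)\le Ce^{-\eta n},\qquad Z_n:=\sum_{W\in\mathcal Q_n}w_n(W)\le e^{o(n)}.$$
Let $\theta_0=\max(e^{-\alpha a},e^{-\eta/2})$ and fix $\theta\in(\theta_0,1)$. For bounded Borel $g:X\to\mathbb C$ define
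$$V_n(g)=\sum_{W\in\mathcal Q_n}w_n(W)\operatorname{osc}_Wg,\qquad\|g\|=\sup_X|g|+\sup_{n\ge0}\theta^{-n}V_n(g).$$
The functions of finite norm form a Banach algebra $\mathcal B_\theta$. For $\alpha$-Hölder $g$, fact (i) gives
$$V_n(g)\le C\|g\|_\alpha\big(Z_ne^{-\alpha an}+e^{-\eta n/2}\big),$$
so $\|g\|\le C\|g\|_\alpha$.

Define the transfer operator, without multiplicities, by
$$\mathcal Lg(x)=\sum_{y\in X,\ f(y)=x}e^{\varphi(y)}g(y).$$

**Proposition 7.** *The operator $\mathcal L$ is bounded on $\mathcal B_\theta$. Its spectral radius is at most $1$, and its essential spectral radius is at most $\theta$.*

*Proof.* For $k\ge1$ put $N_k(g)=\sup_X\mathcal L^k|g|$. Then
$$N_k(g)\le d_k\sum_{W\in\mathcal Q_k}w_k(W)\sup_W|g|.\tag{10}$$
We claim that, uniformly in $n\ge0$,
$$V_n(\mathcal L^kg)\le e^{o(k)}V_{n+k}(g)+Ck^2\theta^nN_k(g).\tag{11}$$

Call $W\in\mathcal Q_n$ *bad* if $W=f^i(W'')$ for some $1\le i\le k$ and some $W''\in\mathcal Q_{n+i}$ that is ramified or has radius greater than $e^{-an}$. By (i) and (ii), there are at most $Ck^2e^{\eta n/2}$ bad pieces. They contribute at most $Ck^2e^{-\eta n/2}N_k(g)$ to $V_n(\mathcal L^kg)$.

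Suppose $W$ is not bad. Let $W'$ range over the members of $\mathcal Q_{n+k}$ with $f^k(W')=W$. By (iii), each map $f^k:W'\cap X\to W\cap X$ is a bijection. Also $\operatorname{osc}_{W'}S_k\varphi\le Cke^{-\alpha an}$.

For $y,y'\in W'\cap X$ with $S_k\varphi(y)\ge S_k\varphi(y')$, we have
$$\big|e^{S_k\varphi(y)}g(y)-e^{S_k\varphi(y')}g(y')\big|\le e^{S_k\varphi(y')}\operatorname{osc}_{W'}g+e^{S_k\varphi(y)}|g(y)|\operatorname{osc}_{W'}S_k\varphi.$$
Pairing the preimages of two points of $W\cap X$ and summing gives
$$\operatorname{osc}_W\mathcal L^kg\le\sum_{W'}\big(\max_{W'}e^{S_k\varphi}\big)\operatorname{osc}_{W'}g+Cke^{-\alpha an}N_k(g).$$

Evaluate $S_{n+k}\varphi$ at the preimage in $W'$ of a point where $w_n(W)$ is attained. This gives
$$w_n(W)\max_{W'}e^{S_k\varphi}\le e^{\operatorname{osc}_{W'}S_k\varphi}\,w_{n+k}(W').$$
By (4),
$$\operatorname{osc}_{W'}S_k\varphi\le\sum_{i=1}^k\max_{P\in\mathcal Q_i}\operatorname{osc}_P\varphi=o(k).$$
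Summing over $W$, and using $Z_ne^{-\alpha an}\le C\theta^n$, proves (11).

Inequalities (10) and (11), with Lemma 6(1), show that $\mathcal L$ is bounded and $\|\mathcal L^k\|\le e^{o(k)}$.

Choose a point of $X$ in each $W\in\mathcal Q_k$. Let $E_kg$ be constant on $W$, equal to the value of $g$ at that point. The operator $E_k$ is bounded and has finite rank. For $\tilde g=g-E_kg$ we have $V_{n+k}(\tilde g)=V_{n+k}(g)$, and (10) gives $N_k(\tilde g)\le d_kV_k(g)$. Hence, by (11),
$$\|\mathcal L^k-\mathcal L^kE_k\|\le e^{o(k)}\theta^k.$$
The spectral radius formula modulo compact operators gives the last assertion. ∎

By Jordan decomposition, there are a finite subset $\Gamma\ni1$ of the unit circle, finitely many bounded finite rank operators $\Pi_{\zeta,i}$, and $\tau<1$, such that in operator norm
$$\mathcal L^n=\sum_{\zeta\in\Gamma}\sum_{i\ge0}\zeta^nn^i\,\Pi_{\zeta,i}+O(\tau^n).\tag{12}$$
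Write $\Pi_\zeta=\Pi_{\zeta,0}$, and put $\Pi_\zeta=0$ for $\zeta\notin\Gamma$.

### Step 3. The Jacobian of an equilibrium state

We have not assumed transitivity, so we must allow terms with $i\ge1$ in (12). We handle them using the resolvent.

For $s>1$ let $F_s=\sum_{n\ge0}s^{-n}\mathcal L^n1$. Then $F_s\ge1$ and $\mathcal LF_s\le sF_s$. By Proposition 7, near $s=1$ there is a Laurent expansion
$$F_s=\sum_{j\le j_*}a_j(s-1)^{-j}.$$
The functions $a_j$ are determined pointwise, so they belong to $\mathcal B_{\theta'}$ for every $\theta'\in(\theta_0,1)$.

Let $\operatorname{ord}(x)\in\{0,\dots,j_*\}$ be the order of the pole of $F_s(x)$ at $s=1$. Since $sF_s(f(x))\ge e^{\varphi(x)}F_s(x)$, we have $\operatorname{ord}\circ f\ge\operatorname{ord}$.

Fix an ergodic equilibrium state $\mu$. Then $\operatorname{ord}$ equals a constant $j=j(\mu)$ almost everywhere. Put $Y=\{\operatorname{ord}\le j\}$ and $\psi=|a_j|$. The set $Y$ has full measure and contains all preimages in $X$ of its points. On $Y$ we have $\psi=\lim_{s\downarrow1}(s-1)^jF_s$. Hence
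$$\mathcal L\psi\le\psi\ \text{ on }Y,\qquad\psi>0\ \text{ almost everywhere}.$$

Let $G=e^\varphi\psi/(\psi\circ f)$. Then $\sum_{f(y)=x}G(y)\le1$ for almost every $x$, the sum being over $y\in X$. In particular, the coboundary $\log\psi-\log\psi\circ f$ is essentially bounded above. Its Birkhoff averages converge almost everywhere to its integral, and they converge to $0$ in measure. So its integral is $0$, and $\int\log G\,d\mu=\int\varphi\,d\mu$.

Lemma 6(4) and Jensen's inequality now give
$$0=h_\mu+\int\varphi\,d\mu\le\int\sum_y\nu_x(y)\log\frac{G(y)}{\nu_x(y)}\,d\mu(x)\le\int\log\sum_{f(y)=x}G(y)\,d\mu(x)\le0.$$
Equality forces $\nu_x(y)=G(y)$ for almost every $x$ and all $y\in f^{-1}(x)\cap X$.

Let $Tg(x)=\sum_y\nu_x(y)g(y)$. On $L^2(\mu)$, this is the adjoint of $v\mapsto v\circ f$. If $u$ vanishes on $Y\cap\{\psi=0\}$, then so does $\mathcal Lu$, because $\mathcal L\psi\le\psi$ on $Y$. For such $u$ we obtain by induction
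$$\mathcal L^nu=\psi\,T^n(u/\psi)\quad\text{almost everywhere}.\tag{13}$$

### Step 4. Finiteness

Let $E$ be the space of $u\in\mathcal B_\theta$ such that $|u|\le C_u\psi$ on $Y$ for some constant $C_u$. It contains $\psi$. It is preserved by $\mathcal L$ and by multiplication by $\alpha$-Hölder functions.

For $u\in E$, we have $|\mathcal L^nu|\le C_u\psi$ on $Y$ for all $n$. Hence the terms of (12) with $i\ge1$, applied to $u$, vanish on $Y$. So, on $Y$, the function $\Pi_\zeta u$ is the Cesàro limit of $\zeta^{-n}\mathcal L^nu$. In particular $\Pi_\zeta u\in E$.

For $|\zeta|=1$, write $g_\zeta$ for the orthogonal projection of $g\in L^2(\mu)$ onto
$$\ker(T-\zeta)=\{v:v\circ f=\bar\zeta v\}.$$
By ergodicity, this space has dimension at most one, and its elements have constant modulus. The mean ergodic theorem and (13) give
$$\Pi_\zeta u=\psi\cdot(u/\psi)_\zeta\quad\text{almost everywhere}\qquad(u\in E).\tag{14}$$

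In particular, $\Pi_1(\psi g)=\psi\int g\,d\mu$ almost everywhere for $\alpha$-Hölder $g$. So $\mu$, as a functional on $\alpha$-Hölder functions, vanishes on the kernel of $g\mapsto\Pi_1(|a_j|g)$. This map depends only on $j$ and has rank at most $\operatorname{rank}\Pi_1$.

Distinct ergodic measures are linearly independent, and $\alpha$-Hölder functions are dense in $C(X)$. There are therefore at most $(j_*+1)\operatorname{rank}\Pi_1$ ergodic equilibrium states.

### Step 5. Exponential mixing

We first show that, for some $\xi\in(0,1)$ and all $\epsilon\in(0,1)$,
$$\mu(\psi\le\epsilon)\le C\epsilon^\xi.\tag{15}$$
Let $u=\min(\psi,\epsilon)\in E$, and fix $\theta'\in(\theta_0,\theta)$. Then
$$V_n(u)\le\min\big(\epsilon Z_n,\,C\theta'^{\,n}\big)\le C\epsilon^\xi Z_n^\xi\,\theta'^{\,(1-\xi)n}.$$
Choosing $\xi$ with $\theta'^{\,1-\xi}<\theta$ gives $\|u\|\le C\epsilon^\xi$. By (14),
$$\mu(\psi\le\epsilon)\int\psi\,d\mu\le\int\frac u\psi\,d\mu\int\psi\,d\mu=\int\Pi_1u\,d\mu\le C\|u\|.$$
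This proves (15).

By (14) and the density of Hölder functions, the eigenvalues of $T$ on the unit circle lie in $\Gamma$. They form a group, so they are the $q$-th roots of unity for some $q$.

Apply (12)–(14) to $u=\psi g$, where $g$ is $\alpha$-Hölder. Almost everywhere,
$$\Big|T^ng-\sum_{\zeta^q=1}\zeta^ng_\zeta\Big|\le C\|g\|_\alpha\min(1,\tau^n/\psi).$$
Splitting at $\psi=\tau^{n/2}$ and using (15), we obtain
$$\Big\|T^ng-\sum_{\zeta^q=1}\zeta^ng_\zeta\Big\|_{L^2(\mu)}\le C\|g\|_\alpha\,\tau^{\xi n/4}.\tag{16}$$

An eigenfunction for a primitive $q$-th root of unity takes $q$ values, and $f$ permutes its level sets cyclically. Let $\mu_0$ be the normalized restriction of $\mu$ to one of them. Every $g_\zeta$ is a multiple of a power of this eigenfunction. So $\sum_\zeta g_\zeta$ is the conditional expectation of $g$ with respect to these level sets. Statement 1 of Theorem C follows from (16) at the times $qn$.

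### Step 6. The CLT and LIL

Let $g$ be real and $\alpha$-Hölder with mean zero. Put $g'=g-\sum_\zeta g_\zeta$, which is real. The Birkhoff sums of $g-g'$ are bounded, because $g_1=0$.

By (16), $\chi=\sum_{n\ge1}T^ng'$ converges in $L^2$. The function $g_*=g'+\chi-\chi\circ f$ satisfies $Tg_*=0$. Hence $(g_*\circ f^n)$ is a stationary ergodic sequence of square integrable reverse martingale differences. Such a sequence satisfies the CLT and LIL, with variance $\int g_*^2\,d\mu$ [G, CM].

We have $S_ng=S_ng_*+\chi\circ f^n-\chi+O(1)$. The term $\chi\circ f^n$ is bounded in $L^2$, and it is $o(\sqrt n)$ almost everywhere by Borel–Cantelli. Statement 2 follows.

### Step 7. Large deviations

Let $\mathcal E$ be the closure of $E$ in $\mathcal B_\theta$, modulo its closed subspace of functions that vanish almost everywhere. Formula (13) holds on this closure. So $\mathcal L$ acts on $\mathcal E$, as does multiplication by $\alpha$-Hölder functions.

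By Step 4, on $\mathcal E$ we have $\mathcal L^n=\sum_{\zeta^q=1}\zeta^n\Pi_\zeta+O(\tau^n)$, and each $\Pi_\zeta$ has rank one. So the spectrum outside the closed disc of radius $\tau$ consists of the simple eigenvalues $\zeta$. The corresponding eigenvectors are $\psi v$, where $Tv=\zeta v$ and $|v|=1$.

For $g$ as in Step 6, consider the analytic family $\mathcal L_tu=\mathcal L(e^{tg}u)$ on $\mathcal E$. By (14), the derivative at $t=0$ of the eigenvalue near $\zeta$ is $\zeta\int g|v|^2d\mu=0$. Thus the spectral radius of $\mathcal L_t$ is less than $e^{C_1t^2}$ for some $C_1$ and all small $t>0$. By (13),
$$\int\psi\circ f^n\cdot e^{tS_ng}\,d\mu=\int\mathcal L_t^n\psi\,d\mu\le C_te^{C_1t^2n}.$$
Markov's inequality gives
$$\mu(S_ng\ge\epsilon n)\le\mu(\psi\le e^{-t^2n})+C_te^{((C_1+1)t^2-\epsilon t)n}.$$
For small fixed $t>0$, both terms decay exponentially, the first by (15). Applying this also to $-g$ proves statement 3. ∎

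## 7. An example

The following family shows that Theorems A and B cover new maps, even among polynomials over $\mathbb Q_p$. Let $p$ be odd and $t\in1+p\mathbb Z_p$, and put
$$f_t(z)=t+p^{-p}z^2\prod_{i=0}^{p-1}(z-1-ip).$$

Points outside $B=\{|z|\le1\}$ escape to infinity. The preimage of $B$ is the union of $B_0=\{|z|\le|p|^{p/2}\}$ and $B_1=\{|z-1|\le|p|\}$. The only critical point in $B_0$ is $0$, and a subdisc of $B_0$ is ramified only if it contains $0$.

On $B_1$, with $z=1+pu$, we have $f_t\equiv1+u^p-u\pmod p$. So $|f_t'|=p$ on $B_1$, and $f_t$ is injective on proper subdiscs of $B_1$. Also $f_t$ preserves $1+p\mathbb Z_p$, which contains $f_t(0)$.

Thus $0$ is the only critical point in $J$, and it is nonrecurrent. It is preperiodic for only countably many $t$, because the polynomials $t\mapsto f_t^n(0)$ have distinct degrees.

Since the orbit of $0$ never returns to $B_0$, the degree of $f_t^n$ on each component of $f_t^{-n}(B)$ is at most $2p$. By the Euclidean version of (2) for closed discs, the radii of these components shrink geometrically. So $J$ is compact.

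The results of [FLNW] therefore apply to only countably many members of this family. For every member, Theorem A gives an expanding admissible density near $J$, and Theorem B gives the statistical laws for all potentials that are Hölder in the $p$-adic metric.
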